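# Obstructions to Exact Born Collapse: A Converse to the Acyclicity Criterion for Finite-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Born series of a finite-level system terminates when its transition graph is acyclic. We study the converse for a particle with $n$ internal levels moving in $\mathbb R^d$, $d\ge2$, under a bounded, compactly supported, complex matrix potential $V(x)$.

The main result (Theorem 15) states that termination of the Born series of the scattering amplitude at a single energy forces

$$\operatorname{tr}V(x)=0\quad\text{for almost every }x.$$

Hence the Born series of a nonzero scalar potential of finite range never terminates, whether the potential is real or complex (Corollary 16). For triangular couplings, acyclicity is necessary as well as sufficient (Corollary 17).

The obstruction is quantitative. The on-shell Born terms $\mathcal T_m$ of every nonzero scalar potential satisfy

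$$\limsup_{m\to\infty}\,m^2\,\|\mathcal T_m\|^{1/m}>0,$$

and the exponent $2$ is optimal. The non-termination statement is false in dimension one and false without compact support.

## 1. Introduction

For a Hamiltonian $H_0+V$ at energy $E$, iteration of the Lippmann–Schwinger equation gives the Born series

$$|\psi\rangle=\sum_{m\ge0}T^m|\phi\rangle,\qquad T=G_0(E)V,\qquad G_0(E)=(E-H_0+i0)^{-1}.$$

Moya [1] observed that in a finite system with an acyclic transition graph, $T$ is nilpotent and the sum is finite at any coupling strength. His principal example is the four-level diamond. He asked which physically realizable systems display this collapse, and acyclicity is a sufficient condition only.

We address the opposite direction:

Can the Born series of a local, finite-range interaction terminate through cancellations, although the transition graph has cycles?

For finite matrices it can (Example 7). On the line it can as well (Observation 20). For scalar potentials in dimension $d\ge2$, and more generally for triangular matrix potentials, we prove that it cannot. We assume only that the *scattering amplitude* has a terminating series, which is much weaker than nilpotency of $T$.

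**Relation with Earlier Work**

The strongest termination results for local potentials that we know are those of Loran and Mostafazadeh [2,3]. For $d=2,3$ they prove that if a short-range potential has $\widehat V(p)=0$ for $p_1<\alpha$, where $\alpha>0$, then the Born series at wavenumber $k$ stops at order $\lfloor2k/\alpha\rfloor$. Such a potential cannot have compact support, but their theorem leaves open whether some other mechanism works for finite range. Corollary 16 shows that none does.

Two special cases follow from classical tools. For real potentials, unitarity rules out termination. Termination at order zero means invisibility, which is ruled out by fixed-energy uniqueness theorems [7,8,9]. Neither argument covers complex potentials at positive order. Nor can one argue through poles in the coupling constant, since Christiansen [5] constructed complex potentials of finite range that have none. Her examples give the optimality of our lower bound.

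The proof uses several existing ideas:

- Faddeev's Green function [6,7];
- its conformal image, whose weight is one of the limiting Carleman weights of [10];
- Bukhgeim's quadratic phase [9];
- the reduction of perturbation determinants to boundary data, as in [11];
- the counting of zeros of determinants through singular values, as in resonance theory [12].

The new step is a comparison of two orders of magnitude. Replacing the outgoing Green function by one with exponential weight $\tau$ changes the trace of the transfer operator by $\tau^{d-2}$ times an integral of $\operatorname{tr}V$. If the Born series collapses, the replacement creates too few eigenvalues to account for a change of that size.

**Structure of the Paper**

Section 2 fixes the setting. Section 3 recalls the role of acyclicity. Section 4 introduces weighted Green operators, and Section 5 gives the determinant argument. Section 6 contains the main result. Section 7 proves sharpness, Section 8 discusses scope, and Section 9 concludes. Appendix A constructs the weighted Green operators.

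## 2. The Born Series on the Energy Shell

**Definition 1 (Finite-Range System)**

Let $d\ge2$. On $L^2(\mathbb R^d;\mathbb C^n)$ put

$$H_0=-\Delta+\epsilon,\qquad \epsilon=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n),$$

with real $\epsilon_i$. Fix $E>\max_i\epsilon_i$ and write $k_i=\sqrt{E-\epsilon_i}$.

The potential $V$ is a bounded measurable function with values in the complex $n\times n$ matrices, vanishing outside a ball $B=\{|x|<b\}$. We also use the larger ball $\Omega=\{|x|<2b\}$.

Let $G$ be the compression of $G_0(E)$ to $L^2(B;\mathbb C^n)$. The transfer operator is $T=GV$.

We write $\operatorname{tr}$ for the trace on $\mathbb C^n$, $\operatorname{Tr}$ for the operator trace, and $s_j$ for singular values in decreasing order.

**Definition 2 (On-Shell Born Terms)**

Let $X\subset L^2(B;\mathbb C^n)$ be the closed subspace of solutions of $(E-H_0)u=0$ in $B$, and let $\Pi$ be the orthogonal projection onto $X$. Set

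$$\mathcal T_m=\Pi\,VT^{m-1}\,\Pi,\qquad m\ge1.$$

Up to nonzero normalizing constants, the $m$-th Born term of the scattering amplitude is $\langle\phi'|\mathcal T_m|\phi\rangle$. Here $\phi,\phi'$ range over the plane waves $e^{ik_i\omega\cdot x}|i\rangle$ with $|\omega|=1$.

**Lemma 3 (Free Waves)**

(a) The plane waves span a dense subspace of $X$.

(b) The restriction map from solutions in $L^2(\Omega;\mathbb C^n)$ to $X$ has singular values at most $C\exp(-cj^{1/(d-1)})$, with $c>0$.

**Proof**

On either ball, the solutions have an orthogonal basis

$$|x|^{1-d/2}J_{l+d/2-1}(k_i|x|)\,Y_l(x/|x|)\,|i\rangle,$$

where $Y_l$ runs through a basis of spherical harmonics of degree $l$. Each basis function is a superposition of plane waves by the Funk–Hecke formula. This gives (a).

For bounded $t$ and large $\nu$,

$$J_\nu(t)=\frac{(t/2)^\nu}{\Gamma(\nu+1)}\bigl(1+O(1/\nu)\bigr).$$

So the norm of a basis function on $B$ is at most $C2^{-l}$ times its norm on $\Omega$. There are $O(l^{d-1})$ basis functions of degree at most $l$, which gives (b). ∎

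**Definition 4 (Collapse and Born Rate)**

The Born series *collapses* if all sufficiently high Born terms of the scattering amplitude vanish identically. By Lemma 3(a), this means that $\mathcal T_m=0$ for all large $m$.

The *Born rate* is

$$\kappa(V)=\limsup_{m\to\infty}\,m^2\,\|\mathcal T_m\|^{1/m}\in[0,\infty].$$

Thus nilpotency of $T$ implies collapse, and collapse implies $\kappa(V)=0$.

## 3. Acyclicity and Collapse

**Definition 5 (Transition Graph)**

The graph $\Gamma_V$ has vertices $1,\dots,n$. It has an edge $i\to j$ when $V_{ji}$ is not zero almost everywhere. A loop $i\to i$ counts as a cycle.

**Proposition 6 (Sufficiency, after [1, Theorem 19])**

If $\Gamma_V$ is acyclic, then $T^n=0$.

**Proof**

Since $G$ is diagonal in the level index, each block of $T^n$ is a sum over directed walks of length $n$ in $\Gamma_V$. An acyclic graph on $n$ vertices has no such walk. ∎

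**Example 7 (Collapse with Cycles in a Finite System)**

On $\mathbb C^3$, take $E=0$ and

$$H_0=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad V=\operatorname{diag}(2,0,-2).$$

Then

$$T=-\begin{pmatrix}1&0&1\\1&0&-1\\-1&0&-1\end{pmatrix},\qquad T^2=\begin{pmatrix}0&0&0\\2&0&2\\0&0&0\end{pmatrix},\qquad T^3=0.$$

The graph of $T$ has two loops and a cycle of length two. So a converse to Proposition 6 cannot follow from linear algebra alone.

## 4. Weighted Green Operators

For a compact operator $L$ write

$$\sigma_J(L)=\sum_{j\le J}s_j(L),$$

and let $\|L\|_1$ be the trace norm. We use the following standard facts (see [13] for the first four).

- **Ky Fan:** $\sigma_J$ is a norm for $J\ge1$.
- **Weyl:** the moduli of at most $J$ eigenvalues of $L$, counted with algebraic multiplicity, sum to at most $\sigma_J(L)$.
- **Horn:** $\|LL'\|_1\le\sum_js_j(L)s_j(L')$.
- **Trace class:** $\operatorname{Tr}L$ is the sum of the eigenvalues, and $|\det(I+L)|\le\prod_j(1+s_j(L))$.
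- **Sobolev:** on a ball in $\mathbb R^d$, the embedding $H^q\to L^2$ has singular values $O(j^{-q/d})$.

Let $\mathcal N$ denote the Newtonian fundamental solution of $-\Delta$, and also convolution with it on $L^2(\Omega)$.

**Definition 8 (Admissible Family)**

A family of bounded operators $S_\tau$ on $L^2(\Omega)$, $\tau\ge1$, is *admissible* if there is a real weight $\varphi\in C^\infty(\overline\Omega)$ such that the following hold, with $\widetilde S_\tau=e^{-\tau\varphi}S_\tau e^{\tau\varphi}$.

- **(G1)** $-\Delta S_\tau f=f$ in $\Omega$ for $f\in L^2(\Omega)$, and $S_\tau(-\Delta u)=u$ for $u\in C_c^\infty(\Omega)$.
- **(G2)** $\|\widetilde S_\tau\|\to0$ as $\tau\to\infty$.
- **(G3)** $\sigma_{\delta\tau^d}(\widetilde S_\tau)\le C\delta^{1/4}\tau^{d-2}$ for $0<\delta\le1$, with $C$ independent of $\delta$ and $\tau$.

The operator $\mathcal N$ also satisfies (G1). So the kernel $h_\tau(x,y)$ of $S_\tau-\mathcal N$ is harmonic in each variable, and is smooth on $\Omega\times\Omega$ by elliptic regularity.

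The next two propositions are proved in Appendix A.

**Proposition 9 (Dimension at Least Three)**

Let $d\ge3$. For each $a\notin\overline\Omega$ there is an admissible family with

$$h_\tau(x,x)=-c_d\,\tau^{d-2}\,|x-a|^{4-2d},\qquad c_d>0.$$

**Proposition 10 (Dimension Two)**

Let $d=2$. There is a bounded function $g$ on $B$ with the following property. For each $z_0\in B$ there is an admissible family such that

$$h_\tau(z,z)=-\frac1{2\pi}\log\bigl(\tau|z-z_0|\bigr)+g(z)+o(1)\quad\text{in }L^1(B).$$

## 5. The Determinant Argument

Fix an admissible family and take $\tau$ large. A tilde always denotes conjugation by the weight, as in Definition 8.

Let $R^i$ be the compression of $(-\Delta-k_i^2-i0)^{-1}$ to $\Omega$. By (G2) we may define

$$S^i=(I-k_i^2S_\tau)^{-1}S_\tau,\qquad K^i=R^i-S^i,$$

and we have $s_j(\widetilde S^i)\le2s_j(\widetilde S_\tau)$.

Let $K$ be the compression of $\bigoplus_iK^i$ to $B$, and put

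$$T'=(G+K)V.$$

Note that $G+K$ is the compression of $-\bigoplus_iS^i$ to $B$.

**Lemma 11 (The Difference of Green Operators)**

Each $K^i$ has a smooth kernel that solves the Helmholtz equation with wavenumber $k_i$ in each variable. Moreover,

$$K=\Pi K\Pi,\qquad s_j(K)\le\exp\bigl(C\tau-cj^{1/(d-1)}\bigr).\tag{1}$$

**Proof**

We have

$$S^i=S_\tau+k_i^2S_\tau S^i.\tag{2}$$

Together with (G1), this gives $(-\Delta-k_i^2)S^if=f$. For $u\in C_c^\infty(\Omega)$, (G1) also gives

$$S^i(-\Delta-k_i^2)u=(I-k_i^2S_\tau)^{-1}(u-k_i^2S_\tau u)=u.$$

The operator $R^i$ has the same two properties. Hence the kernel of $K^i$ solves the equation in each variable and is smooth.

Since $k_i$ is real, both $K$ and $K^*$ have range in $X$. Thus $K=\Pi K\Pi$.

Finally, $\|K^i\|\le e^{C\tau}$ on $L^2(\Omega)$ by (G2), and $K$ factors through the restriction map of Lemma 3(b). ∎

For the rest of this section, assume $\kappa(V)=0$.

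For every $\eta>0$ we then have $\|\mathcal T_m\|\le C_\eta(4\eta)^m/(2m)!$. Hence $\mathcal T(\lambda)=\sum_{m\ge1}\lambda^m\mathcal T_m$ is entire, and

$$\log^+\|\mathcal T(\lambda)\|=o(|\lambda|^{1/2})\qquad(|\lambda|\to\infty).\tag{3}$$

**Lemma 12 (The On-Shell Determinant)**

The entire function

$$D(\lambda)=\det\bigl(I-K\mathcal T(\lambda)\bigr)$$

satisfies $D(0)=1$ and $D'(0)=-\operatorname{Tr}(KV)$. If $\lambda_0$ is a zero of $D$ of order $q$, then $1/\lambda_0$ is an eigenvalue of $T'$ of algebraic multiplicity at least $q$.

**Proof**

For small $\lambda$ we have $\mathcal T(\lambda)=\lambda\Pi V(I-\lambda T)^{-1}\Pi$. By (1) and cyclicity of the determinant,

$$D(\lambda)=\det\bigl(I-\lambda KV(I-\lambda T)^{-1}\bigr)=\det\bigl((I-\lambda T')(I-\lambda T)^{-1}\bigr).$$

Logarithmic differentiation gives

$$\frac{D'(\lambda)}{D(\lambda)}=-\sum_{m\ge1}\lambda^{m-1}\operatorname{Tr}\bigl(T'^m-T^m\bigr).$$

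This proves the formula for $D'(0)$.

Both $T$ and $T'$ map into $H^2(B)$, so their singular values are $O(j^{-2/d})$. Their $m$-th powers are therefore trace class for $m\ge d$. Let $\mu_j$ and $\mu_j'$ be the nonzero eigenvalues of $T$ and $T'$. For some polynomial $P$,

$$\frac{D'(\lambda)}{D(\lambda)}=P(\lambda)-\sum_j\frac{\lambda^{d-1}\mu_j'^{\,d}}{1-\lambda\mu_j'}+\sum_j\frac{\lambda^{d-1}\mu_j^{\,d}}{1-\lambda\mu_j}.$$

Both sides are meromorphic on $\mathbb C$, so the identity holds everywhere. Taking residues at $\lambda_0$ shows that $q$ is the multiplicity of $1/\lambda_0$ for $T'$ minus its multiplicity for $T$. ∎

**Proposition 13 (Smallness of the Trace)**

If $\kappa(V)=0$, then

$$\operatorname{Tr}(KV)=o(\tau^{d-2})\qquad(\tau\to\infty).$$

**Proof**

Fix a large number $\Lambda$. By (3), once $\tau$ is large enough depending on $\Lambda$,

$$\|\mathcal T(\lambda)\|\le e^\tau\qquad\text{for }|\lambda|\le\Lambda^2\tau^2.$$

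On this disc, (1) gives

$$\log|D(\lambda)|\le\sum_j\log\Bigl(1+e^{(C+1)\tau-cj^{1/(d-1)}}\Bigr)\le C_0\tau^d.\tag{4}$$

Indeed, the first $O(\tau^{d-1})$ terms are each $O(\tau)$, and the remaining terms have a bounded sum. The constant $C_0$ does not depend on $\Lambda$.

Put $r=\Lambda\tau^2$ and $\delta=C_0/\log\Lambda$, with $\Lambda$ so large that $\delta\le1$. Jensen's formula on the disc of radius $\Lambda r$ shows that $D$ has at most $\delta\tau^d$ zeros $\lambda_j$ in $|\lambda|<r$.

The operator $T'$ is similar to $\widetilde T'$, because the scalar weight commutes with $V$. So Lemma 12, Weyl's inequality and (G3) give

$$\sum_{|\lambda_j|<r}\frac1{|\lambda_j|}\le\sigma_{\delta\tau^d}(\widetilde T')\le2n\|V\|_\infty\,\sigma_{\delta\tau^d}(\widetilde S_\tau)\le C\delta^{1/4}\tau^{d-2}.$$

Differentiating the Poisson–Jensen formula at the origin gives

$$D'(0)=-\sum_{|\lambda_j|<r}\frac1{\lambda_j}\Bigl(1-\frac{|\lambda_j|^2}{r^2}\Bigr)+\frac1{\pi r}\int_0^{2\pi}e^{-it}\log|D(re^{it})|\,dt.$$

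Since $D(0)=1$, the mean of $\log|D|$ on the circle is nonnegative. By (4), the mean of its absolute value is then at most $2C_0\tau^d$. Therefore

$$\limsup_{\tau\to\infty}\tau^{2-d}\,|\operatorname{Tr}(KV)|\le C\Bigl(\frac{C_0}{\log\Lambda}\Bigr)^{1/4}+\frac{4C_0}{\Lambda}.$$

Let $\Lambda\to\infty$. ∎

It remains to pass from the Helmholtz kernels $K^i$ to the harmonic kernel $h_\tau$.

**Proposition 14 (The Diagonal Identity)**

If $\kappa(V)=0$, then for every admissible family

$$\lim_{\tau\to\infty}\tau^{2-d}\int_B\operatorname{tr}V(x)\,h_\tau(x,x)\,dx=\gamma.$$

The constant $\gamma$ does not depend on the family, and $\gamma=0$ when $d\ge3$.

**Proof**

Let $\vartheta$ be a smooth radial function of integral one, supported in the unit ball. Put $\vartheta_\tau(x)=\tau^d\vartheta(\tau x)$, and define $M:L^2(\Omega)\to L^2(B)$ by $Mf=(\vartheta_\tau*f)|_B$.

By the mean value property, $Mu=u$ for harmonic $u$. For solutions of the Helmholtz equation with wavenumber $k_i$,

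$$Mu=\alpha_iu,\qquad\alpha_i=\int\vartheta_\tau(y)\cos(k_iy_1)\,dy=1+O(\tau^{-2}).$$

*Step 1: a trace-norm bound.* The kernel of $\widetilde M$ is $e^{\tau(\varphi(y)-\varphi(x))}\vartheta_\tau(x-y)$. It is supported in $|x-y|\le1/\tau$, and its derivatives of order $q$ are $O(\tau^{d+q})$.

By Schur's test, $\widetilde M^*$ maps $L^2(B)$ to $H^q(\Omega)$ with norm $O(\tau^q)$. Taking $q=0$ and $q=2d$ gives

$$s_j(\widetilde M)\le C\min\{1,(\tau^d/j)^2\}.$$

Horn's inequality, the monotonicity of $s_j(\widetilde S_\tau)$, and (G3) now give

$$\|\widetilde M\widetilde S_\tau\|_1\le C\sigma_{\tau^d}(\widetilde S_\tau)=O(\tau^{d-2}).\tag{5}$$

*Step 2: comparison of diagonals.* Fix $i$ and put $v=V_{ii}$. By (2),

$$K^i+(S_\tau-\mathcal N)=(R^i-\mathcal N)-k_i^2S_\tau S^i.$$

Multiply on the left by $vM$ and take the trace on $L^2(B)$. Writing $R^i(y)$ for the convolution kernel of $R^i$, we obtain

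$$\alpha_i\int vK^i(x,x)\,dx+\int v\,h_\tau(x,x)\,dx=\Bigl(\int v\Bigr)\int\vartheta_\tau\,(R^i-\mathcal N)-k_i^2\operatorname{Tr}(vMS_\tau S^i).\tag{6}$$

The last trace is unchanged by conjugation with the weight. By (5) and (G2) it is $o(\tau^{d-2})$.

For $d\ge3$, we have $R^i(y)-\mathcal N(y)=o(|y|^{2-d})$ as $y\to0$. So the first term on the right of (6) is also $o(\tau^{d-2})$. For $d=2$, the function $R^i-\mathcal N$ is continuous at $0$, and that term tends to $(R^i-\mathcal N)(0)\int v$.

By (5) again,

$$\int v\,h_\tau(x,x)\,dx=\operatorname{Tr}(vMS_\tau)-\Bigl(\int v\Bigr)\int\vartheta_\tau\,\mathcal N=O(\tau^{d-2}\log\tau).$$

By (6), the same bound holds for $\int vK^i(x,x)\,dx$. Replacing $\alpha_i$ by $1$ in (6) therefore costs $o(\tau^{d-2})$.

Now sum (6) over $i$. Since

$$\sum_i\int V_{ii}(x)K^i(x,x)\,dx=\operatorname{Tr}(KV),$$

Proposition 13 completes the proof. ∎

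## 6. The Obstruction to Collapse

**Main Result**

**Theorem 15 (Pointwise Trace Obstruction)**

Consider a finite-range system in dimension $d\ge2$, as in Definition 1. If $\kappa(V)=0$, and in particular if the Born series collapses, then

$$\operatorname{tr}V(x)=0\quad\text{for almost every }x.$$

**Proof**

Write $w=\operatorname{tr}V$.

*The case $d\ge3$.* Propositions 9 and 14 give

$$\int w(x)\,|x-a|^{4-2d}\,dx=0\qquad\text{for all }a\notin\overline\Omega.$$

We conclude by an argument going back to M. Riesz [14]. We have

$$\Delta_a|x-a|^{-s}=s(s+2-d)\,|x-a|^{-s-2},$$

and the coefficient is nonzero for $s\ge2d-4$. Repeated differentiation shows that $w$ is orthogonal to $|x-a|^{4-2d}P(|x-a|^{-2})$ for every polynomial $P$.

By the Weierstrass theorem, $w$ is orthogonal to every continuous function of $|x-a|$. In particular,

$$\int w(x)\,e^{-|x-a|^2}\,dx=0\qquad(a\notin\overline\Omega).$$

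The left side is real analytic in $a$, so it vanishes on all of $\mathbb R^d$. Taking Fourier transforms gives $w=0$.

*The case $d=2$.* Propositions 10 and 14 give, for every $z_0\in B$,

$$-\frac{\log\tau}{2\pi}\int w-\frac1{2\pi}\int w(z)\log|z-z_0|\,dA(z)+\int wg\;\longrightarrow\;\gamma.$$

Hence $\int w=0$, and the logarithmic potential of $w$ takes the same value at every $z_0\in B$. Its Laplacian is $2\pi w$, so $w=0$. ∎

**Consequences**

**Corollary 16 (No Collapse for Scalar Potentials)**

Let $d\ge2$ and $k>0$. Let $V\ne0$ be a bounded, compactly supported, complex scalar potential. Then

$$\limsup_{m\to\infty}\,m^2\,\|\mathcal T_m\|^{1/m}>0.$$

In particular, infinitely many Born terms of the scattering amplitude are not identically zero.

For each $N$, the couplings $\lambda\in\mathbb C$ for which the $N$-th Born approximation gives the exact amplitude of $\lambda V$ form a discrete set. Outside a countable set of couplings, no Born approximation of any order is exact.

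**Proof**

The first assertion is Theorem 15 with $n=1$.

Given $N$, choose plane waves $\phi,\phi'$ having a nonzero Born term of order greater than $N$. By the analytic Fredholm theorem, the amplitude

$$\lambda\langle\phi'|V(I-\lambda T)^{-1}|\phi\rangle$$

is meromorphic in $\lambda$. It differs from its Taylor polynomial of degree $N$, so the two agree only on a discrete set. ∎

**Corollary 17 (Acyclicity Is Necessary and Sufficient)**

Suppose that $V(x)$ is lower triangular for almost every $x$ in some fixed orthonormal eigenbasis of $\epsilon$. The following are equivalent:

1. the graph $\Gamma_V$ in that basis is acyclic;
2. $T^n=0$;
3. the Born series collapses;
4. $\kappa(V)=0$.

**Proof**

Proposition 6 gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ is immediate.

Assume 4. The operators $G$ and $\Pi$ are diagonal in the level index, and $V$ is triangular. So the $(i,i)$ block of $\mathcal T_m$ is the $m$-th Born term of the scalar potential $V_{ii}$ at wavenumber $k_i$. Hence $\kappa(V_{ii})=0$, and Corollary 16 gives $V_{ii}=0$. Thus $V$ is strictly triangular, which is 1. ∎

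The hypothesis of Corollary 17 covers two natural classes.

- **Graphs whose only cycles are loops.** For example, take the diamond of [1] with arbitrary finite-range couplings. Adding any nonzero self-interaction at any of its levels destroys the collapse.
- **Degenerate levels with commuting matrices $V(x)$.** Here Schur's triangularization theorem supplies the basis. In particular, let $V(x)=v(x)A$ with $v\ne0$ and $A$ an arbitrary $n\times n$ matrix. The Born series collapses if and only if $A$ is nilpotent.

**Corollary 18 (Collapse Requires Gain)**

Suppose that $(V(x)-V(x)^*)/2i\le0$ almost everywhere. If the Born series collapses, then $V=0$.

**Proof**

By Theorem 15, the semidefinite matrix $(V-V^*)/2i$ has trace zero. So $V$ is Hermitian.

We finish with the classical unitarity argument. For small real $\lambda$, the scattering matrix $\mathcal S(\lambda)$ of $\lambda V$ is unitary and is a polynomial in $\lambda$. The top coefficient in $\mathcal S(\lambda)^*\mathcal S(\lambda)=I$ forces this polynomial to be constant.

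The first Born term therefore vanishes. This says that $\widehat V_{ji}=0$ on the shell $|k_i-k_j|\le|\xi|\le k_i+k_j$. Since $\widehat V_{ji}$ is entire, $V=0$. ∎

## 7. Sharpness

**Proposition 19 (The Exponent Two Is Optimal)**

Let $n=1$ and $V(x)=(x_1+ix_2)\,v(|x|)$, where $v\ne0$ is bounded and supported in $[0,b]$. Then

$$0<\kappa(V)<\infty.$$

These potentials are of the type introduced by Christiansen [5], and the upper bound is a quantitative form of her angular momentum argument.

**Proof**

The lower bound is Corollary 16.

Let $L=x_1\partial_2-x_2\partial_1$, and decompose $L^2(B)$ into the sectors $L=il$, $l\in\mathbb Z$. The operators $G$ and $\Pi$ preserve these sectors, while $V$ raises $l$ by one.

For $f$ in sector $l$,

$$(1+l^2)\|Gf\|=\|(1-L^2)Gf\|\le C\|Gf\|_{H^2(B)}\le C'\|f\|.$$

Hence

$$\|\mathcal T_m\|\le C^m\sup_{l\in\mathbb Z}\prod_{q=1}^{m-1}\frac1{1+(l+q)^2}.$$

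Among distinct integers, the $q$-th smallest modulus is at least $(q-1)/2$. Also $1+(q-1)^2/4\ge q^2/5$. Therefore

$$\|\mathcal T_m\|\le\frac{(5C)^m}{((m-1)!)^2},$$

and Stirling's formula gives $\kappa(V)<\infty$. ∎

**Observation 20 (Dimension One Is Different)**

On the line, take $V(x)=e^{4ikx}$ on $[0,\pi/k]$ and zero elsewhere. On this interval, the substitution $u=e^{-ikx}y(e^{2ikx})$ turns $u''+k^2u=\lambda Vu$ into

$$-4k^2y''=\lambda y.$$

All solutions $y$ are entire. So $(u,u')$ simply changes sign across the interval, exactly as for a free wave.

Thus $\lambda V$ is invisible for every $\lambda$, and every Born term of the amplitude vanishes. This example is a case of [4, Theorem 2].

**Observation 21 (Compact Support Cannot Be Dropped)**

For $d=2,3$, take a nonzero Schwartz function whose Fourier transform is supported in $p_1\ge\alpha>0$. By [3, Theorem 1], its Born series collapses at every energy. So Corollary 16 fails even for rapidly decreasing potentials.

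## 8. Scope and Limitations

**What Is Proved**

1. For scalar finite-range potentials in $d\ge2$, collapse occurs only when $V=0$.
2. For such potentials, the slowest possible rate of decay is not constrained, but the fastest is determined up to the constant: $\|\mathcal T_m\|^{1/m}$ can be $O(m^{-2})$ and cannot be $o(m^{-2})$.
3. For triangular matrix potentials, the sufficient condition of [1] is also necessary.
4. For arbitrary matrix potentials, collapse forces a pointwise vanishing trace, and it is impossible without gain unless $V=0$.

**What Is Not Claimed**

1. We do not classify collapse for general non-triangular matrix potentials with gain. In particular, we do not prove that $V(x)$ must be nilpotent.
2. We do not exclude an accidental agreement of a truncated series with the exact amplitude at an isolated coupling.
3. The rate $\kappa$ uses the norm of free waves on $B$. For the far-field norm we claim non-termination only.
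4. We do not treat closed channels, or exponentially decaying potentials of unbounded support.

## 9. Conclusions

Acyclicity makes the Born series finite. For finite-range interactions in two or more dimensions, we have shown that within the triangular class nothing else does.

The argument runs as follows:

$$\text{collapse}\Longrightarrow\text{slow growth of }D(\lambda)\Longrightarrow\text{few zeros}\Longrightarrow\operatorname{Tr}(KV)=o(\tau^{d-2})\Longrightarrow\operatorname{tr}V\equiv0.$$

In the scalar case this excludes exact Born collapse at every order and every positive energy, for real and complex potentials alike.

## Appendix A. Construction of the Admissible Families

**Proof of Proposition 9**

*Step 1: Faddeev's kernel.* Write $x=(x_1,x')$ and define the harmonic function

$$q_\tau(x)=-\frac1{(2\pi)^{d-1}}\int_{|\eta|<\tau}\frac{e^{|\eta|x_1+i\eta\cdot x'}}{2|\eta|}\,d\eta,\qquad\eta\in\mathbb R^{d-1}.$$

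Then $q_\tau(0)=-c_d\tau^{d-2}$ with $c_d>0$. Put

$$F_\tau=e^{-\tau x_1}(\mathcal N+q_\tau).$$

The Fourier transform of $\mathcal N$ in $x'$ is $e^{-|\eta||x_1|}/(2|\eta|)$. So that of $F_\tau$ is

$$\frac{e^{-\tau x_1-|\eta||x_1|}}{2|\eta|}\quad(|\eta|>\tau),\qquad-\mathbf 1_{x_1>0}\,e^{-\tau x_1}\frac{\sinh(|\eta|x_1)}{|\eta|}\quad(|\eta|<\tau).$$

Both expressions have modulus at most $1/(2\tau)$.

Let $Q_\tau$ be convolution with $F_\tau$, compressed to a fixed ball $U$. Plancherel's theorem in $x'$ and Schur's test in $x_1$ give

$$\|Q_\tau\|\le C/\tau.\tag{7}$$

*Step 2: singular values.* Transforming also in $x_1$ shows that $F_\tau$ has Fourier transform $1/p$, where

$$p(\xi)=|\xi|^2-\tau^2-2i\tau\xi_1.$$

Let $0<t\le1$. On the set $\{|p|\le t\tau^2\}$ we have $|\xi_1|\le t\tau/2$ and $\bigl||\xi'|^2-\tau^2\bigr|\le2t\tau^2$. So this set has measure at most $Ct^2\tau^d$. Summing dyadically,

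$$\int_{|p|\le t\tau^2}\frac{d\xi}{|p|}\le Ct\,\tau^{d-2}.$$

A Fourier multiplier with integrable symbol, compressed to $U$, is an integral of rank-one operators. Its trace norm is at most a constant times the $L^1$ norm of the symbol. The remaining part of $1/p$ is bounded by $1/(t\tau^2)$. Therefore

$$\sigma_J(Q_\tau)\le Ct\,\tau^{d-2}+\frac J{t\tau^2}.$$

Taking $J=\delta\tau^d$ and $t=\sqrt\delta$ gives

$$\sigma_{\delta\tau^d}(Q_\tau)\le C\sqrt\delta\,\tau^{d-2}.\tag{8}$$

*Step 3: Kelvin transform.* Put $x^*=(x-a)/|x-a|^2$, and choose $U$ to contain the image of $\overline\Omega$. Let $S_\tau$ have kernel

$$|x-a|^{2-d}\,|y-a|^{2-d}\,(\mathcal N+q_\tau)(x^*-y^*).$$

We have $|x^*-y^*|=|x-y|/(|x-a||y-a|)$. So this kernel equals $\mathcal N(x-y)+h_\tau(x,y)$, where

$$h_\tau(x,y)=|x-a|^{2-d}\,|y-a|^{2-d}\,q_\tau(x^*-y^*).$$

By Kelvin's theorem, $h_\tau$ is harmonic in each variable. This gives (G1) and the stated diagonal.

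Take $\varphi(x)=x_1^*$. Then $\widetilde S_\tau$ is $Q_\tau$ composed on both sides with bounded operators that do not depend on $\tau$. So (7) and (8) give (G2) and (G3). ∎

**Proof of Proposition 10**

Identify $\mathbb R^2$ with $\mathbb C$, and write $\Phi(z)=(z-z_0)^2=\varphi+i\psi$. Fix $\chi\in C_c^\infty(\{|z|<3b\})$ equal to $1$ near $\overline\Omega$.

Let $\mathcal C$ and $\overline{\mathcal C}$ be convolution with $1/(\pi z)$ and $1/(\pi\bar z)$. They invert $\bar\partial$ and $\partial$ on compactly supported functions. Set

$$e_\tau=e^{\tau(\bar\Phi-\Phi)}=e^{-2i\tau\psi},\qquad S_\tau=-\tfrac14\,e^{\tau\Phi}\,\mathcal C\,\chi e_\tau\,\overline{\mathcal C}\,e^{-\tau\bar\Phi},$$

compressed to $\Omega$.

*Step 1: (G1).* In $\Omega$,

$$\bar\partial S_\tau f=-\tfrac14e^{\tau\bar\Phi}\,\overline{\mathcal C}\,e^{-\tau\bar\Phi}f,$$

so $-4\partial\bar\partial S_\tau f=f$. For $u\in C_c^\infty(\Omega)$,

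$$\chi e_\tau\,\overline{\mathcal C}\,e^{-\tau\bar\Phi}\,\partial\bar\partial u=\bar\partial(e^{-\tau\Phi}u),$$

so $S_\tau(-\Delta u)=u$. Both computations also hold for $\tau=0$.

*Step 2: (G2) and (G3).* For a bounded, compactly supported function $f$, put

$$L[f]=\mathbf 1_\Omega\,\mathcal C\,fe_\tau\,\overline{\mathcal C}\,\mathbf 1_\Omega.$$

Up to unimodular multipliers, $\widetilde S_\tau$ is $L[\chi]/4$.

Let $D_r$ be the disc of radius $r\le r_0=8b$ about $z_0$, and put $\ell_r=\log(er_0/r)$. We claim that

$$s_j(\mathbf 1_\Omega\,\mathcal C\,\mathbf 1_{D_r})=s_j(\mathbf 1_{D_r}\,\overline{\mathcal C}\,\mathbf 1_\Omega)\le Cr\,\ell_r^{1/2}j^{-1/2}.\tag{9}$$

The two operators are adjoint up to sign. After scaling, $\mathbf 1_{D_{2r}}\mathcal C\mathbf 1_{D_r}$ is $r$ times a fixed operator mapping into $H^1$, so its singular values are $O(rj^{-1/2})$. The remaining piece $\mathbf 1_{\Omega\setminus D_{2r}}\mathcal C\mathbf 1_{D_r}$ has Hilbert–Schmidt norm $O(r\ell_r^{1/2})$. This proves (9).

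For $f$ supported in $D_r$, it follows that

$$s_j(L[f])\le C\|f\|_\infty\,r^2\ell_r\,j^{-1}.\tag{10}$$

Take a smooth dyadic decomposition $\chi=\sum_r\chi_r$ away from $z_0$, with $r=2^{-l}r_0$, $l\ge0$. Here $\chi_r$ is supported in $D_r\setminus D_{r/4}$, with $|\chi_r|\le C$ and $|\nabla\chi_r|\le C/r$. By (10), $L[\chi]=\sum_rL[\chi_r]$ in operator norm.

Put $f_r=\chi_r/\overline{\Phi'}$. Then $|f_r|\le C/r$ and $|\nabla f_r|\le C/r^2$. Since $\bar\partial e_\tau=\tau\overline{\Phi'}e_\tau$, integration by parts gives

$$\tau L[\chi_r]=\mathbf 1_\Omega f_re_\tau\overline{\mathcal C}\,\mathbf 1_\Omega-L[\bar\partial f_r]-\mathbf 1_\Omega\,\mathcal C f_re_\tau\,(\bar\partial\,\overline{\mathcal C})\,\mathbf 1_\Omega.$$

The operator $\bar\partial\,\overline{\mathcal C}$ is a Fourier multiplier of modulus one. So (9) and (10) give

$$s_j(L[\chi_r])\le C\ell_r\,\tau^{-1}j^{-1/2}.$$

The geometric mean of this bound and (10) is

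$$s_j(L[\chi_r])\le Cr\ell_r\,\tau^{-1/2}j^{-3/4}.$$

Sum over $j\le J$, and then over $r$ using Ky Fan's inequality:

$$\sigma_J(\widetilde S_\tau)\le C\tau^{-1/2}J^{1/4}.$$

The choice $J=1$ gives (G2), and $J=\delta\tau^2$ gives (G3).

*Step 3: the diagonal.* The kernel of $S_\tau-S_0$ at $(z,z')$ is

$$-\frac1{4\pi^2}\int\chi(\zeta)\,\frac{e^{\tau(\Phi(z)-\Phi(\zeta)+\bar\Phi(\zeta)-\bar\Phi(z'))}-1}{(z-\zeta)(\bar\zeta-\bar z')}\,dA(\zeta).$$

For fixed $\tau$, the numerator is $O(|z-\zeta|+|z'-\zeta|)$. So the integral is continuous up to the diagonal.

Put $a=z-z_0$, $\zeta=z+s$, and

$$\theta(s)=4\operatorname{Im}(as)+2\operatorname{Im}(s^2).$$

Then

$$h_\tau(z,z)=h_0(z,z)+\frac{I(z)}{4\pi^2},\qquad I(z)=\int\chi(z+s)\,\frac{e^{-i\tau\theta(s)}-1}{|s|^2}\,dA(s).$$

The function $h_0$ does not depend on $z_0$.

Fix a smooth cutoff $\beta$ equal to $1$ on $[0,\tfrac12]$ and to $0$ on $[1,\infty)$. Put $\rho=\tau^{-2/3}$ and $\beta_\rho(s)=\beta(|s|/\rho)$. For $z\in B$ and large $\tau$, write $I=I_1+I_2+I_3$, where

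$$I_1=\int\beta_\rho\,\frac{e^{-i\tau\theta}-1}{|s|^2},\qquad I_2=-\int\frac{\chi(z+s)-\beta_\rho}{|s|^2},\qquad I_3=\int\frac{\chi(z+s)-\beta_\rho}{|s|^2}\,e^{-i\tau\theta}.$$

*The term $I_1$.* Dropping the quadratic part of $\theta$ costs $O(\tau\rho^2)=o(1)$. What remains is $2\pi P(4\tau\rho|a|)$, where

$$P(Y)=\int_0^\infty\beta(t/Y)\,\bigl(J_0(t)-1\bigr)\,\frac{dt}t.$$

The function $P$ is bounded for bounded $Y$. Since $\int_1^\infty|J_0(t)|\,dt/t<\infty$, the sum $P(Y)+\log Y$ has a finite limit as $Y\to\infty$. As $\tau\rho\to\infty$, dominated convergence gives

$$I_1=-2\pi\log(\tau\rho|a|)+c_\beta+o(1)\quad\text{in }L^1(B),$$

where $c_\beta$ depends only on $\beta$.

*The term $I_2$.* Scaling gives

$$I_2=2\pi\log\rho+g_1(z),$$

where $g_1$ is bounded and independent of $\tau$ and $z_0$.

*The term $I_3$.* We always have $|I_3|\le C\log\tau$. Put $\varepsilon=\tau^{-1/12}$. The points with $|a|<\varepsilon$ contribute $O(\varepsilon^2\log\tau)$ to the $L^1$ norm.

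Let $|a|\ge\varepsilon$, and note that $|\nabla\theta|=4|s+a|$. Split the integral with the cutoff $\beta(|s+a|/\varepsilon^2)$.

On the support of this cutoff, $|s|\ge\varepsilon/2$. So that part is $O(\varepsilon^2)$.

On the other part, $|\nabla\theta|\ge2\varepsilon^2$. One integration by parts bounds it by

$$\frac C\tau\int_{\rho/2\le|s|\le4b}\Bigl(\frac1{\varepsilon^2|s|^3}+\frac1{\varepsilon^4|s|^2}\Bigr)dA(s)=O(\tau^{-1/6}).$$

Hence $I_3\to0$ in $L^1(B)$.

Adding the three terms gives the asserted formula, with

$$g(z)=h_0(z,z)+\frac{c_\beta+g_1(z)}{4\pi^2}.\qquad∎$$
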